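\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}

\title{Non-existence of closed connection formulas for the initial value problem of the first Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clarkson asked for formulas connecting the initial data of a real solution of the first Painlev\'e equation (PI) with the parameters of its behavior at negative infinity. We prove that no closed formulas exist. At every initial time, these parameters satisfy no algebraic partial differential equation in the initial data. Hence they are not finite combinations of algebraic functions and arbitrary analytic functions of one variable. Moreover, two Stokes multipliers remain differentially independent on every algebraic curve of initial data, and the separatrix curves satisfy no algebraic differential equation. The same method extends H\"older's theorem on the gamma function to the spectral determinants of all polynomial anharmonic oscillators, which settles a question left open by Voros, and to the eigenvalues of the quartic oscillator.
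\end{abstract}

\noindent{\it Keywords:} Connection formula; first Painlev\'e transcendent; Stokes multiplier; differential transcendence; anharmonic oscillator; uniform asymptotics

\smallskip
\noindent{\it MSC2020:} 34M55, 34M40, 34M15, 34M60, 12H05

\section{Introduction and main results}

Consider the initial value problem for the first Painlev\'e equation,
\begin{equation}\label{PI}
\frac{d^2y}{dt^2}=6y^2+t,\qquad y(t_0)=a,\quad y'(t_0)=b .
\end{equation}
Each solution is labelled by five Stokes multipliers $s_k=s_{k+5}$, whose definition is recalled at the end of this section. For real solutions $\overline{s_k}=-s_{-k}$, and Kapaev \cite{Kap} found three types of behavior as $t\to-\infty$:
\begin{enumerate}
\item[(A)] if $1+s_2s_3>0$, the solution oscillates about $-\sqrt{-t/6}$, with an amplitude $d$ and a phase $\theta$ given by
\begin{equation}\label{dtheta}
24^{1/4}d^2=-\frac1\pi\log|s_0|,\qquad 24^{1/4}\theta=-\arg s_3+\Theta_A(d);
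\end{equation}
\item[(B)] if $1+s_2s_3=0$, that is, $s_0=0$, the solution is a separatrix asymptotic to $\sqrt{-t/6}$, with one free parameter $h=s_1-s_4$;
\item[(C)] if $1+s_2s_3<0$, the solution has infinitely many negative poles, whose positions are governed by
\begin{equation}\label{rhosigma}
\rho=\frac1{2\pi}\log|s_0|,\qquad \sigma=\frac12\arg s_2+\Theta_C(\rho).
\end{equation}
\end{enumerate}
Here $\Theta_A$ and $\Theta_C$ are explicit analytic functions involving the gamma function; see \cite[Sec.~1]{LLLZ}, whose notation we follow.

Clarkson \cite{Cl} posed the problem of expressing these parameters in terms of $a$ and $b$, with $t_0=0$. Kitaev \cite{Kit} had evaluated them at the single point $a=b=0$. Fornberg and Weideman \cite{FW} computed the separatrix curves in the $(a,b)$-plane, and Bender and Komijani \cite{BK} interpreted their intersections with the axes as nonlinear eigenvalues. Long, Li, Liu and Zhao \cite{LLLZ} proved limiting connection formulas when one of $a$, $b$ is large. These were extended to general large data in \cite{LL} and to all orders in \cite{LJL}. For finite data no formula has been found, and \cite[Sec.~4]{LLLZ} singles out this case as the main open problem.

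We show that there is no closed formula. The meaning of ``closed'' has to be generous, because the known connection formulas contain the gamma function, which by H\"older's theorem \cite{Ho} satisfies no algebraic differential equation. For an analytic function $F$ of any number of variables, let $\tau_F(N)$ be the transcendence degree over $\C$ of the field generated by the variables and the partial derivatives of $F$ of orders $0,\dots,N$. We say that $F$ is of {\it class $\cL$} if $\tau_F(N)=O(N)$. This class has the following properties (Appendix C).
\begin{itemize}
\item It contains all algebraic functions and {\it all} analytic functions of one variable, such as the gamma, Barnes and zeta functions and each Painlev\'e transcendent.
\item A function of two variables is of class $\cL$ if and only if it satisfies a non-trivial algebraic partial differential equation. Examples are the Bessel and parabolic cylinder functions, as functions of both order and argument.
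\item It is closed under composition, differentiation, integration of exact differentials, and passage to implicit functions.
\end{itemize}
Throughout, $t_0\in\C$ is arbitrary and fixed. Algebraic differential equations are non-trivial and, unless stated otherwise, have polynomial coefficients.

\begin{theorem}\label{T1}
Let $F$ be a non-constant function of two variables, of class $\cL$. Then $F(s_2(a,b),s_3(a,b))$ satisfies no algebraic partial differential equation on any domain where it is defined. In particular, for real $t_0$, none of $d$, $\theta$, $\rho$, $\sigma$ is a function of $(a,b)$ of class $\cL$ on any open set.
\end{theorem}

One could still hope that the problem simplifies on a special curve, such as the line $a=0$, or that the separatrix curves can be described by a differential equation. The next result excludes this.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] Let $C$ be an irreducible algebraic curve in the $(a,b)$-plane, and $z$ a non-constant rational function on $C$. Then $s_2$ and $s_3$, as functions of $z$, satisfy no algebraic differential equation $P(z,s_2,s_3,s_2',s_3',\dots)=0$. In particular, neither $d$ nor $\rho$ satisfies an algebraic differential equation on a real algebraic arc.
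\item[(ii)] Let $C'$ be an irreducible algebraic curve of Stokes multipliers, and $z$ a non-constant rational function on $C'$. Then $a$ and $b$, as functions of $z$, satisfy no algebraic differential equation $P(z,a,b,a',b',\dots)=0$. In particular, no arc $b=b(a)$ of a separatrix curve satisfies an algebraic differential equation.
\end{enumerate}
\end{theorem}

Both theorems come from one statement. The Stokes multipliers lie on the surface
$$\cM=\{(s_0,\dots,s_4)\in\C^5:\ s_k=i(1+s_{k+2}s_{k+3})\ \text{for all }k\},$$
and they define a map $S:\C^2\to\cM$, $(a,b)\mapsto(s_k)$. In terms of $x_j=is_{2j}$ the equations of $\cM$ read
\begin{equation}\label{pent}
x_{j-1}x_{j+1}=1+x_j .
\end{equation}
If $x_j=0$, then $x_{j\pm1}=-1$ and $x_{j+2}+x_{j+3}=-1$. It follows that $\cM$ is covered by the five tori $\{x_jx_{j+1}\ne0\}\cong(\C^*)^2$. The form $\omega=d\log x_j\wedge d\log x_{j+1}$ does not depend on $j$ and has no zeros. It is well known, and will be rederived below, that
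\begin{equation}\label{symp}
S^*\omega=\kappa\,da\wedge db
\end{equation}
with a constant $\kappa\neq0$. Let $\cJ_N$ be the algebraic variety of $N$-jets of all local maps from $\C^2$ to $\cM$ that satisfy \eqref{symp}. Then \eqref{symp} is the only constraint on $S$, even when both the source and the target are confined to curves.

\begin{theorem}\label{T3}
Let $C\subset\C^2$ and $C'\subset\cM$ be irreducible algebraic curves, and let $N\ge0$. There are infinitely many points $p\in C$ with $S(p)\in C'$. The $N$-jets of $S$ at these points are Zariski dense in the part of $\cJ_N$ lying over $C\times C'$.
\end{theorem}

The method also applies to the linear problem that underlies \cite{BK}. Let $V$ be a polynomial of degree $m\ge3$ with leading coefficient $V_0>0$, and put $n=m+2$. Let $\psi_k(\lambda;E)$ be Sibuya's solution \cite{Sib} of
\begin{equation}\label{osc}
-\psi''+V(\lambda)\psi=E\psi
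\end{equation}
that decays along the ray $\arg\lambda=2\pi k/n$, normalized at infinity independently of $E$. The Wronskian $W_{jk}(E)$ of $\psi_j$ and $\psi_k$ is the spectral determinant for decay along the two rays. For example, $W_{0,n/2}$ belongs to the problem on $\R$ when $m$ is even, and $W_{-1,1}$ to the $\mathcal{PT}$-symmetric cubic oscillator when $V=\lambda^3$.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] For every such $V$ and $2\le k-j\le m$, the function $W_{jk}(E)$ satisfies no algebraic differential equation, even one whose coefficients are entire functions of order less than $n/(2m)$.
\item[(ii)] For $V=\lambda^m$, the half-line determinants $\psi_0(0;E)$ and $\psi_0'(0;E)$ satisfy no algebraic differential equation in $E$.
\item[(iii)] No eigenvalue $E_l(g)$ of $-d^2/d\lambda^2+\lambda^4+g\lambda^2$ on $L^2(\R)$ satisfies an algebraic differential equation in $g$.
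\end{enumerate}
\end{theorem}

The bound in (i) is sharp, since $W_{jk}$ itself has order $n/(2m)$. For $m=1$ the half-line determinants are Airy functions. For $m=2$ they are essentially reciprocal gamma functions, and the corresponding statements are due to H\"older \cite{Ho} and to Bank and Kaufman \cite{BaK}. Voros \cite[Sec.~3]{Vor} noted that for $m>2$ the absence of a second-order differential equation remained to be confirmed. Part (ii) confirms it, for every order.

The closest earlier results on PI are Nishioka's irreducibility theorem \cite{Ni} and Casale's computation of the Galois groupoid \cite{Ca}. The first concerns a solution as a function of $t$. The second controls relations that hold identically in $(t,y,y')$, and so bears on Theorem~\ref{T1} for generic $t_0$. It does not exclude a formula at a prescribed time, such as the symmetric point $t_0=0$, or along a prescribed curve. Our proof borrows the idea of an exponential torus from Ramis's density theorem and its nonlinear versions; see \cite{PR}. There the torus comes from the limit $t\to\infty$, whereas here $t$ is fixed and the initial data tend to infinity. The Stokes phenomenon was also used to prove transcendence in \cite{RSS}. Excluding superpositions by counting derivatives goes back to Hilbert and Ostrowski \cite{Os}.

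We now recall the monodromy theory that is needed. The linear system attached to \eqref{PI} is
\begin{equation}\label{lax}
\frac{d\Phi}{d\lambda}=\begin{pmatrix}-b&2\lambda^2+2a\lambda+2a^2+t_0\\ 2(\lambda-a)&b\end{pmatrix}\Phi .
\end{equation}
For $k\in\Z$ it has a unique vector solution with
$$\Phi_k\sim\frac1{\sqrt2}\begin{pmatrix}\lambda^{1/4}\\ (-1)^{k+1}\lambda^{-1/4}\end{pmatrix}
e^{(-1)^{k+1}(\frac45\lambda^{5/2}+t_0\lambda^{1/2})},\qquad \lambda\to\infty,\quad \Big|\arg\lambda-\frac{2\pi k}5\Big|<\frac{3\pi}5 .$$
The Stokes multipliers are defined by $\Phi_{k+1}=\Phi_{k-1}+s_k\Phi_k$. They are entire functions of $(a,b)$ and first integrals of PI, and they give a bijection between the solutions of PI and the points of $\cM$; see \cite{FIKN} and \cite[Sec.~2]{Ma}. Thus $S$ is injective, and hence locally biholomorphic. The complement of its image consists of the solutions with a pole at $t_0$. This is a closed analytic curve in $\cM$, because the position of a pole and the free Laurent coefficient are local coordinates.

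In Sec.~\ref{S2} we state the asymptotic lemmas and deduce the theorems. The asymptotic lemmas are proved in Sec.~\ref{S3}, and Sec.~\ref{S4} discusses the scope of the results. Three elementary points are treated in the appendices.

\section{Proof of the main results}\label{S2}

We need only a rough estimate of the Stokes multipliers, but we need it for complex data and in sectors of opening greater than $\pi$. We call such sectors {\it wide}. The large parameter $\xi$ lies on the Riemann surface of the logarithm. An estimate in a sector is always meant as $\xi\to\infty$, uniformly in each closed subsector.

Given a constant $M$, we define an energy $E$ in two regions of initial data:
$$\begin{array}{lll}
\text{(I)}& E=4a^3+2t_0a-b^2,& |a|^3\le M|E|;\\[1mm]
\text{(II)}& E=4a^3+2t_0a-b^2-b/a,\qquad& |E|+|b|^2\le M|a|^3 .
\end{array}$$
The correction $b/a$ was introduced by Long and Li \cite{LL}.

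\begin{lemma}\label{L1}
There is a constant $\alpha>0$ such that, with $\xi=E^{5/6}$ and uniformly in each of the regions (I) and (II),
$$\log|x_j(a,b)|=\alpha\Re(e^{-\pi ij/3}\xi)+o(|\xi|),\qquad \Big|\arg\xi-\frac{\pi j}3\Big|<\frac{5\pi}6,\quad j\in\Z .$$
\end{lemma}

\begin{lemma}\label{L2}
Every irreducible algebraic curve $C\subset\C^2$ has a branch at infinity which, for some $M$, lies in region (I) or in region (II), and along which the corresponding $E$ tends to infinity.
\end{lemma}

A holomorphic function $G$ is called {\it subexponential} in a sector if $|G(\xi)|\le e^{o(|\xi|)}$ there. The next lemma is a uniqueness theorem of Carlson's type.

\begin{lemma}\label{L3}
Let $G$ be subexponential in a wide sector. Let $\xi_l$ tend to infinity in an interior direction of the sector, and let $\xi_{l+1}-\xi_l$ have a finite non-zero limit. If $G(\xi_l)=O(e^{-cl})$ for some $c>0$, then $G\equiv0$.
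\end{lemma}

Lemma \ref{L1} is proved in Sec.~\ref{S3}, and Lemmas \ref{L2} and \ref{L3} in Appendices A and B.

\subsection{Symmetries of differential relations}

A {\it path} is a non-constant holomorphic map $\xi\mapsto p(\xi)$ into $\C$ or $\C^2$, defined for large $|\xi|$ and of polynomial growth. Fix a path. An entire function $f(p)$ has {\it exponent} $\beta$ in a sector if, for some $L$,
$$\log|f(p)|=\Re(\beta\xi)+o(|\xi|)\qquad\text{uniformly for } |p-p(\xi)|\le|\xi|^{-L}.$$
By Cauchy's inequalities, all the quotients $\partial^\nu f/f$ are then subexponential along the path. We call a pair $(u,v)$ {\it free} if $u$ and $v$ have exponents in a common wide sector and these exponents are linearly independent over $\R$.

Let $\cK$ be a ring of entire functions of $p$ that contains the constants and whose elements are subexponential along the path. Except in the proof of Theorem \ref{T4}(i), it is the ring of polynomials. A {\it relation} for $(u,v)$ is a polynomial over $\cK$ in the partial derivatives $\partial^\nu u$, $\partial^\nu v$, $|\nu|\ge0$, that vanishes at all points of the path.

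\begin{lemma}\label{L4}
If $(u,v)$ is free, then every relation for $(u,v)$ is a relation for $(c_1u,c_2v)$, for all constants $c_1,c_2$.
\end{lemma}

\begin{proof}
Split the relation into parts that are homogeneous of degree $j$ in the $\partial^\nu u$ and of degree $k$ in the $\partial^\nu v$. Along the path it becomes $\sum u^jv^kG_{jk}(\xi)=0$ with subexponential $G_{jk}$. We must show that every $G_{jk}$ vanishes.

Let $\beta_1,\beta_2$ be the exponents. Choose an interior ray $\arg\xi=\vartheta$ for which the finitely many numbers $\Re((j\beta_1+k\beta_2)e^{i\vartheta})$ are distinct. If some $G_{jk}\not\equiv0$, take the one for which this number is largest. The relation shows that it decays exponentially along the ray. This contradicts Lemma \ref{L3}.
\end{proof}

We now combine the symmetries given by different free pairs. Treat the $\partial^\nu u$ and $\partial^\nu v$ as indeterminates. The relations form a prime ideal. Let $\cO$ be the ring of quotients of polynomials whose denominator is not a relation, and let $I\subset\cO$ consist of those whose numerator is a relation. A vector field $X=X_1\partial_u+X_2\partial_v$ with $X_1,X_2\in\C(u,v)\cap\cO$ acts on $\cO$ by prolongation. This is the $\cK$-linear derivation with
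$$X(\partial^\nu u)=\partial^\nu X_1,\qquad X(\partial^\nu v)=\partial^\nu X_2,$$
the right-hand sides being computed by the chain rule. Prolongation commutes with Lie brackets and with changes of the coordinates $(u,v)$. Call $X$ {\it admissible} if $XI\subset I$. The admissible fields form a Lie algebra over $\C$.

Write $\T=\{uv\neq0\}$, $\omega=d\log u\wedge d\log v$, and
$$\varphi_j(v)=\Big(v\frac d{dv}\Big)^j\log(1+v),\qquad j\ge1 .$$
The $\varphi_j$ are linearly independent, since $\varphi_j$ has a pole of order $j$ at $v=-1$.

\begin{lemma}\label{L5}
Let $u,v,\tilde u$ be entire functions with $u\tilde u=1+v$, and let the pairs $(u,v)$ and $(\tilde u,v)$ be free.
\begin{enumerate}
\item[(i)] The fields $\varphi_j(v)u\partial_u$, $j\geq1$, are admissible.
\item[(ii)] Suppose further that $p\in\C^2$, that the Jacobian of $\Psi=(u,v)$ does not vanish identically on the path, and that there is a free pair $(u,\tilde v)$ with $v\tilde v=Q(u)$, where $Q$ is a polynomial with a non-zero root. Let $Z$ be the Zariski closure of the set of $N$-jets of $\Psi$ along the path. Then, for infinitely many $p$ on the path, $Z$ contains the $N$-jet at $p$ of $\Xi\circ\Psi$ for every germ $\Xi:(\T,\Psi(p))\to\T$ preserving $\omega$.
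\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{L4}, $u\partial_u$ and $v\partial_v$ are admissible. The birational change $(u,v)\mapsto(\tilde u,v)$ leaves $\cO$ and $I$ unchanged. So the field that scales $v$ and fixes $\tilde u$ is admissible too. In the coordinates $(u,v)$ this field is $v\partial_v+\varphi_1(v)u\partial_u$. Subtracting $v\partial_v$ and taking repeated brackets with $v\partial_v$ proves (i).

(ii) In the same way, the fields $\chi_k(u)v\partial_v$ are admissible, where the functions $\chi_k=(u\,d/du)^k\log Q(u)$, $k\ge1$, are linearly independent. Let $X_H=uv(H_v\partial_u-H_u\partial_v)$ be the Hamiltonian field of $H$. Then
$$X_{\varphi_j\chi_k}=[\chi_kv\partial_v,\ \varphi_ju\partial_u]$$
is admissible for all $j,k\ge1$. The Wronskians of $\varphi_1,\dots,\varphi_{N+2}$ and of $\chi_1,\dots,\chi_{N+2}$ are non-zero rational functions. Hence, off finitely many lines $u=\mathrm{const}$ and $v=\mathrm{const}$, the products $\varphi_j\chi_k$ span the $(N+1)$-jets of all Hamiltonians.

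The variety $Z$ is irreducible, and $u$ and $v$ are non-constant on it. Therefore, on a non-empty Zariski open set $Z^\circ$ of smooth points of $Z$, the prolongation of every local Hamiltonian field is tangent to $Z$. We may assume that $Z^\circ$ consists of invertible jets with target in $\T$. It contains the jet of $\Psi$ at infinitely many points $p$ of the path.

The $N$-jets of area-preserving germs fixing a point form a connected algebraic group, whose Lie algebra consists of the jets of Hamiltonian fields vanishing at that point. So, for such a $p$, the jets of the maps $\Xi\circ\Psi$ form a smooth irreducible variety, isomorphic to the product of $\T$ and this group. Its tangent spaces are spanned by the prolonged Hamiltonian fields. Following their flows, we see that $Z$ contains an open piece of this variety, and hence all of it.
\end{proof}

\subsection{The first Painlev\'e equation}

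\noindent{\bf Proof of \eqref{symp}.} The function $S^*\omega/(da\wedge db)$ is entire and has no zeros. Consider a point with $|a|=R^2/2$ and $|b|=R^3$, where $R$ is large. The unit polydisc about it lies in region (I). By Lemma \ref{L1}, for a suitable $j$ the functions $\log|x_j|$ and $\log|x_{j+1}|$ are pluriharmonic and $O(R^5)$ on this polydisc. Their gradients at the centre are thus $O(R^5)$, and $S^*\omega/(da\wedge db)=O(R^{10})$. By Cauchy's inequalities this function is a polynomial. Having no zeros, it is constant. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Some $x_j$ has a pole at a place of $C'$. Shifting the indices and rotating $\xi$, we may assume that $j=0$. Put $u=x_0$ and $v=x_1$. By \eqref{pent}, $v\not\equiv0$ on $C'$, so $C'\cap\T$ is dense in $C'$. Translations of $p$ and scalings of $u,v$ preserve \eqref{symp}. Hence the part of $\cJ_N$ over $\T$ is a product $\C^2\times\T\times\mathcal G$, where $\mathcal G$ is an affine variety with coordinates $\partial^\nu u/u$ and $\partial^\nu v/v$, $1\le|\nu|\le N$.

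{\it Step 1: the target is unrestricted.} On the branch of $C$ given by Lemma \ref{L2}, $a$ and $b$ are convergent Puiseux series in $1/E$. So $\xi=E^{5/6}$ parametrizes this branch by a path $p(\xi)$. For large $L$, the ball of radius $|\xi|^{-L}$ about $p(\xi)$ stays in the same region, with $M$ doubled, and $E$ varies by $o(1)$ on it. By Lemma \ref{L1}, $x_j$ has exponent $\alpha e^{-\pi ij/3}$ in a sector of opening $5\pi/3$. Two consecutive sectors overlap in a sector of opening $4\pi/3$, so every pair $(x_j,x_{j+1})$ is free.

We apply Lemma \ref{L5}(ii) with $\tilde u=x_2$, $\tilde v=x_{-1}$ and $Q(u)=1+u$. It shows that $Z\supset\{p\}\times\T\times\mathcal G$ for infinitely many $p\in C$. Thus
\begin{equation}\label{dense}
\text{the $N$-jets of $S$ along the path are Zariski dense in } C\times\T\times\mathcal G .
\end{equation}

{\it Step 2: points of intersection.} Parametrize the chosen branch of $C'$ by
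$$u=w^k,\qquad v=v_*(w)=cw^{k'}(1+O(1/w)),\qquad w\to\infty,$$
with integers $k>0$ and $k'$, and $c\neq0$. Along the path, the gradient estimate for harmonic functions gives $(\log u)'\to\alpha$ and $(\log v)'\to\alpha e^{-\pi i/3}$ in $-\pi/2<\arg\xi<5\pi/6$. In $|\arg\xi|<\pi/2$ the function $w(\xi)=\exp(k^{-1}\log u(p(\xi)))$ is exponentially large. There
$$\Delta(\xi)=\log v(p(\xi))-\log v_*(w(\xi))$$
is holomorphic, and $\Delta'(\xi)\to\gamma=\alpha(e^{-\pi i/3}-k'/k)$.

Since $\gamma\notin\R$, we can choose the sign so that $\varpi=\pm2\pi i/\gamma$ has positive real part. By Rouch\'e's theorem, the equation $\Delta(\xi)=\pm2\pi il$ has a root $\xi_l=l\varpi+o(l)$ for every large integer $l$. From $\Delta'\to\gamma$ we get $\xi_{l+1}-\xi_l\to\varpi$. By construction $S(p(\xi_l))\in C'$, and $p(\xi_l)\to\infty$.

{\it Step 3: density.} Suppose that a non-zero regular function $P$ on $C\times(C'\cap\T)\times\mathcal G$ vanishes at the jets of $S$ at all the points $p(\xi_l)$. Write $P=\sum g_jP_j$, with linearly independent $g_j$ on $C'\cap\T$ and linearly independent $P_j$ on $C\times\mathcal G$. After a change of basis, the $g_j$ have distinct orders at $w=\infty$, and $g_j/g_1=O(1/w)$ for $j>1$.

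Evaluated along the path, the $P_j$ are subexponential in the wide sector $-\pi/2<\arg\xi<5\pi/6$. At $\xi_l$ we have $P_1=-\sum_{j>1}(g_j/g_1)P_j$, which is exponentially small in $l$. By Lemma \ref{L3}, $P_1$ vanishes along the whole path. By \eqref{dense}, $P_1=0$, a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} Put $u=x_0=is_0$ and $v=x_1=is_2$. Every germ $u$ with $u\ne0$ and $du\neq0$ can be completed to a solution $(u,v)$ of \eqref{symp}. So, by \eqref{dense}, the $(N+1)(N+2)/2$ derivatives of $u(a,b)$ of order at most $N$ are algebraically independent.

Since $s_2=-iv$ and $s_3=-i(1+u)/v$, we may regard $F$ as a non-constant function of $(u,v)$ of class $\cL$. Suppose that $\phi=F(u(a,b),v(a,b))$ satisfies an algebraic partial differential equation, so that $\phi$ is of class $\cL$. As $S$ is open, $\phi$ is non-constant. We assume $F_u\not\equiv0$ and $\phi_a\not\equiv0$; in the other cases, exchange $u$ with $v$, or $a$ with $b$, in what follows.

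Let $K_N$ be the field generated by
$$u,\ v,\qquad \partial^\nu\phi,\ (\partial^\nu F)(u,v)\quad(|\nu|\le N),\qquad \partial_a^jv\quad(j\le N).$$
Its transcendence degree is $O(N)$. By \eqref{symp} and the chain rule,
$$v_b=\frac{\kappa uvF_u+\phi_bv_a}{\phi_a},\qquad u_a=\frac{\phi_a-F_vv_a}{F_u},\qquad u_b=\frac{\phi_b-F_vv_b}{F_u}.$$
So all first derivatives of $u$ and $v$ lie in $K_1$, and $\partial_aK_N\subset K_{N+1}$ for $N\geq1$. Then $\partial_b\partial_a^jv=\partial_a^jv_b\in K_{j+1}$, which gives $\partial_bK_N\subset K_{N+1}$. Hence $K_N$ contains all derivatives of $u$ and $v$ of order at most $N$. For large $N$ this is a contradiction.

For real data we have $|s_0|=\pm(1+s_2s_3)$ and $e^{2i\arg s_3}=e^{-2i\arg s_2}=-s_3/s_2$. So \eqref{dtheta} and \eqref{rhosigma} express $d,\theta,\rho,\sigma$ locally as non-constant functions of $(s_2,s_3)$ of class $\cL$. This gives the last assertion. \qed

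\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Any parametrized immersed curve germ in $\C^2$ can be mapped to any other in $\cM$ by a solution of \eqref{symp}. Indeed, one extends the map to a local biholomorphism and corrects the Jacobian by changing the transversal coordinate.

(i) An equation $P=0$ valid on an arc holds on all of $C$, by analytic continuation. Its left-hand side is a rational function of the jet of $S$, and by \eqref{dense} this function vanishes on all of $\cJ_N$ over $C$. The remark above then gives $P=0$ as a polynomial. If $d$ or $\rho$ satisfied an algebraic differential equation, so would $1+s_2s_3$, by \eqref{dtheta} or \eqref{rhosigma}.

(ii) By Theorem \ref{T3}, $C'$ meets the image of $S$. Hence only a discrete subset of $C'$ lies outside this image, and an equation $P=0$ valid on an arc holds on the rest of $C'$. Apply Theorem \ref{T3} with each line $a=\mathrm{const}$ as $C$. It follows that the equation holds on all of $\cJ_N$ over $\C^2\times C'$, and again $P=0$. The separatrix solutions correspond to the line $C'=\{s_0=0\}$, with $z=h$. \qed

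\subsection{Anharmonic oscillators}

The Wronskians $W_{k,k+1}$ of \eqref{osc} are non-zero and independent of $E$. We rescale the $\psi_k$ so that $W_{k,k+1}=1$ for all $k\in\Z$, and put
$$T_{\mu,r}=W_{jk},\qquad \mu=k-j-1,\quad r=j+k .$$
Then $T_{0,r}=1$. Also $T_{m,r}$ is a non-zero constant, because $\psi_{k+n}$ is a constant multiple of $\psi_k$. The Pl\"ucker identity gives the well-known system (see \cite{DT})
\begin{equation}\label{Tsys}
T_{\mu,r-1}T_{\mu,r+1}=1+T_{\mu-1,r}T_{\mu+1,r},\qquad 1\le\mu\le m-1 .
\end{equation}

\begin{lemma}\label{L6}
Let $\xi=E^{n/(2m)}$ and $K=\int_0^\infty\big(\sqrt{V_0x^m+1}-\sqrt{V_0x^m}\big)dx$. For $0\le\mu\le m$,
\begin{equation}\label{Tasym}
\log|T_{\mu,r}|=2K\sin\frac{\pi\mu}m\,\Re(e^{\pi ir/m}\xi)+o(|\xi|)
\end{equation}
in the sector $|\arg\xi+\pi r/m|<\pi/2+\pi/m$, locally uniformly in the lower coefficients of $V$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{T4}.} (i) Take the path $p=E=\xi^{2m/n}$, and let $\cK$ be the ring of entire functions of order less than $n/(2m)$. Write $u=W_{jk}=T_{\mu,r-1}$, $\tilde u=T_{\mu,r+1}$ and $v=T_{\mu-1,r}T_{\mu+1,r}$. Then $u\tilde u=1+v$. By Lemma \ref{L6}, $v$ has the exponent
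$$4K\sin\frac{\pi\mu}m\cos\frac\pi m\,e^{\pi ir/m}\ne0,$$
and the pairs $(u,v)$ and $(\tilde u,v)$ are free, in sectors of opening $\pi+\pi/m$.

Suppose that $P(u,u',\dots,u^{(N)})=0$, where $P\neq0$ is a polynomial over $\cK$ of least total degree. By Lemma \ref{L5}(i),
$$\sum_{l=0}^N\frac{\partial P}{\partial u^{(l)}}\,\frac{d^l}{dE^l}\big(u\varphi_j(v)\big)=0,\qquad j=1,2,\dots .$$
This is a linear equation of order at most $N$ with infinitely many linearly independent solutions. So all its coefficients vanish. By minimality, all the $\partial P/\partial u^{(l)}$ are zero polynomials. Then $P\in\cK$, and so $P=0$, a contradiction.

(ii) Here $\psi_k(\lambda;E)$ is a constant multiple of $\psi_0(e^{-2\pi ik/n}\lambda;e^{4\pi ik/n}E)$, and $\psi_{-1}+\psi_1=W_{-1,1}\psi_0$. Evaluate this identity, or its derivative, at $\lambda=0$. It expresses $W_{-1,1}$ rationally through three rotated copies of either half-line determinant. The meromorphic functions that satisfy algebraic differential equations form a field, so (ii) follows from (i).

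(iii) Now $m=4$ and $p=(g,E)$. Since $\psi_k\sim c_k\lambda^{-1}e^{\mp(\lambda^3/3+g\lambda/2)}$, the constants $T_{4,r}$ do not depend on $g$. Put $c=T_{4,3}$ and
$$u=T_{2,3}=W_{03},\qquad \tilde u=T_{2,5},\qquad v=T_{1,4}T_{3,4},\qquad \tilde v=T_{1,2}T_{3,2}.$$
By \eqref{Tsys}, $u\tilde u=1+v$ and $v\tilde v=(1+u)(1+cu)$. By Lemma \ref{L6}, the three pairs in Lemma \ref{L5} are free along every line $g=g_0$.

Regard $\psi_0,\dots,\psi_5$ as points of the projective line of solutions. Then $u$, $v$ and $cu$ are, up to sign, cross-ratios of the points with indices $(0,1,2,3)$, $(0,1,3,4)$ and $(5,0,3,4)$. So where $uv\ne0$, the pair $(u,v)$ determines the six points up to a M\"obius transformation. By Bakken's theorem \cite{Ba}, this configuration locally determines the coefficients of a monic centred potential, the constant term included. Hence $du\wedge dv\not\equiv0$.

Suppose that one eigenvalue satisfies $P(g,E,E',\dots,E^{(N)})=0$. Eremenko and Gabrielov \cite[Theorem 1]{EG} proved that the $E_l(g)$ with $l$ of a given parity are branches of one analytic function. So all these $E_l$ satisfy the same equation. On their graphs $u=0$, and hence $v=-1$. Express the derivatives of a level curve of $v$ by implicit differentiation, substitute them in $P$, and multiply by a high power of $v_E$. This gives a non-zero polynomial $\widetilde P(g,E,\partial^\nu v)$, homogeneous of some degree $D$ in the $\partial^\nu v$, which vanishes on the graphs.

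Choose $g_0>0$ such that neither the polynomial $\widetilde P$ nor the Jacobian of $(u,v)$ becomes identically zero for $g=g_0$. Along this line, $\widetilde P/v^D$ is subexponential in $|\arg\xi+\pi|<3\pi/4$. It vanishes at $\xi=e^{-3\pi i/2}E_l(g_0)^{3/4}$ for all $l$ of the given parity. The Bohr--Sommerfeld rule
$$\int_{V<E_l}\sqrt{E_l-V}\,d\lambda=\pi\Big(l+\frac12\Big)+o(1)$$
(see \cite[Ch.~7]{Ti}) shows that $E_{l+2}^{3/4}-E_l^{3/4}$ has a positive limit. By Lemma \ref{L3}, $\widetilde P$ is a relation along the line. By Lemma \ref{L5}(ii), for infinitely many $E$ the polynomial $\widetilde P(g_0,E,\cdot)$ vanishes on all jets with $v\ne0$ and $dv\ne0$. This contradicts the choice of $g_0$. \qed

\section{Uniform asymptotics and the proofs of Lemmas \ref{L1} and \ref{L6}}\label{S3}

Both lemmas concern an equation
\begin{equation}\label{sch}
Y''=\big(V(\lambda)-E+R(\lambda)\big)Y .
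\end{equation}
In Lemma \ref{L6}, $R=0$, and estimates of this kind go back to Sibuya \cite{Sib}. For PI, let $Y$ be $(\lambda-a)^{-1/2}$ times the second component of a solution of \eqref{lax}. Then \eqref{sch} holds with $m=3$, $V=4\lambda^3+2t_0\lambda$, and
$$R=-\frac b{\lambda-a}+\frac3{4(\lambda-a)^2}\quad\text{in (I)},\qquad
R=-\frac{b\lambda}{a(\lambda-a)}+\frac3{4(\lambda-a)^2}\quad\text{in (II)}.$$
In this case the $\Phi_k$ give solutions $\psi_k$ whose leading terms at infinity do not depend on $(a,b)$. Continuation around $\lambda=a$ only changes their signs. So we can rescale them and define $T_{\mu,r}$ as before; again $T_{m,r}$ is a non-zero constant and \eqref{Tsys} holds. We prove \eqref{Tasym} for the three choices of $R$ together. The cases $\mu=0$ and $\mu=m$ are trivial.

\subsection{A narrow sector}

We first prove \eqref{Tasym} for $T_{\mu,r}=W_{jk}$, $1\le\mu\le m-1$, in the sector $|\arg\xi+\pi r/m|<2\pi/m$. It suffices to prove it along a subsequence of any given sequence of equations for which $\xi\to\infty$ and $\arg\xi$ tends to a direction $\vartheta$ inside this sector.

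Put $\ell=|E|^{1/m}$ and $\lambda=\ell\eta$. Then \eqref{sch} becomes
$$Y_{\eta\eta}=|\xi|^2F(\eta)Y,\qquad F=V_\ell(\eta)-\frac E{|E|}+R_\ell(\eta),$$
where $V_\ell(\eta)=\ell^{-m}V(\ell\eta)$ and $R_\ell(\eta)=\ell^{-m}R(\ell\eta)$. The limiting potential is $F_0=V_0\eta^m-e^{2im\vartheta/n}$.

{\it The two rays.} Put
$$\beta_k=\frac{m\vartheta+2\pi k}n-\frac\pi2,\qquad \beta_j=\frac{m\vartheta+2\pi j}n+\frac\pi2 .$$
Since $|m\vartheta+\pi(j+k)|<2\pi$ and $2\le k-j\le n-2$, both angles lie in $(-\pi/2,\pi/2)$. For $l\in\{j,k\}$, on the ray $\eta=e^{2\pi il/n}x$, $x\ge0$, we have $F_0\,d\eta^2=(V_0x^m+e^{2i\beta_l})\,dx^2$. Taking the principal square root of the right-hand side, we get
\begin{equation}\label{prog}
\Re\big(\sqrt{F_0}\,d\eta\big)\ge c(1+|\eta|)^{m/2}|d\eta|,\qquad c>0 .
\end{equation}
The two branches of $\sqrt{F_0}$ so defined are opposite at $\eta=0$. By scaling and analytic continuation in $\beta_l$, the regularized actions along the rays are
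$$I_l^0=\int_0^\infty\Big(\sqrt{V_0x^m+e^{2i\beta_l}}-\sqrt{V_0x^m}\Big)dx=Ke^{in\beta_l/m}.$$
Therefore
\begin{equation}\label{sum}
I_j^0+I_k^0=2K\sin\frac{\pi\mu}m\,e^{i(\vartheta+\pi r/m)} .
\end{equation}

{\it Avoiding the pole.} If $R\neq0$, put $A=a/\ell$. Passing to a subsequence, we assume that $A$ converges either to a finite point, or to infinity in a limiting direction. Move the common origin of the rays to a nearby point $\eta_0$ and turn them slightly, so that they avoid this point or direction. Inequality \eqref{prog} persists. The actions become
$$I_l^0=\lim_{\eta\to\infty}\Big(\int_{\eta_0}^\eta\sqrt{F_0}\,d\eta-\int_0^\eta\sqrt{V_0\eta^m}\,d\eta\Big).$$
Their sum is still \eqref{sum}, by Cauchy's theorem and because the branches are opposite near $0$. If $R=0$, take $\eta_0=0$.

In a conical neighbourhood of the new rays, $|\eta-A|\ge c(1+|\eta|+|A|)$. In region (I), $A=O(1)$ and $b=O(\ell^{3/2})$. In region (II), $b/a=O(\ell^{1/2}|A|^{1/2})$. In both cases, since $|\xi|=\ell^{5/2}$,
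$$R_\ell(\eta)=O\left(\frac1{|\xi|}\,\frac{(1+|A|)^{1/2}(1+|\eta|)}{1+|\eta|+|A|}\right).$$
Consequently, uniformly in $A$ and with the integral taken along the rays,
\begin{equation}\label{Rbound}
R_\ell=O\big(|\xi|^{-1}(1+|\eta|)^{1/2}\big),\qquad \int\frac{|R_\ell|\,|d\eta|}{(1+|\eta|)^{3/2}}=O(|\xi|^{-1}).
\end{equation}

{\it The Liouville--Green approximation.} In all three cases, $F-F_0=o((1+|\eta|)^m)$ in a conical neighbourhood of the rays. So \eqref{prog} holds for $F$. By Cauchy's inequalities, the error-control integral $\int|F^{-1/4}(F^{-1/4})''|\,|d\eta|$ is bounded. By \cite[Ch.~6, Theorem 11.1]{Ol}, on the $l$-th ray $\psi_l$ is a multiple of
$$F^{-1/4}\exp\Big(-|\xi|\int_{\eta_0}^\eta\sqrt F\,d\eta\Big)(1+\varepsilon(\eta)),$$
where $\varepsilon$ and $\varepsilon'/(|\xi|\sqrt F)$ are $O(1/|\xi|)$ and vanish at infinity.

To find the multiple, fix a point $\lambda_l$ of large modulus on $\arg\lambda=2\pi l/n$. The normalization of $\psi_l$ reads $\psi_l\sim c_lV^{-1/4}\exp(-\int_{\lambda_l}^\lambda\sqrt V\,d\lambda)$, where $c_l\ne0$ depends only on $V$, and does so continuously. Hence
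$$\log|\psi_l(\ell\eta_0)|=|\xi|\Re I_l+O(\log|\xi|),\qquad
I_l=\lim_{\eta\to\infty}\Big(\int_{\eta_0}^\eta\sqrt F\,d\eta-\int_{\lambda_l/\ell}^\eta\sqrt{V_\ell}\,d\eta\Big).$$
Split both integrals at a fixed distant point of the ray. On the bounded parts the integrands converge uniformly. On the tail,
$$\sqrt F-\sqrt{V_\ell}=\frac{-E/|E|+R_\ell}{\sqrt F+\sqrt{V_\ell}},$$
and the denominator is of order $|\eta|^{m/2}$. Dominated convergence and \eqref{Rbound} give $I_l\to I_l^0$.

At $\eta_0$, the logarithmic $\eta$-derivatives of $\psi_j$ and $\psi_k$ are $\pm|\xi|\sqrt{F_0(\eta_0)}\,(1+o(1))$, with opposite signs. So there is no cancellation in the Wronskian, and
$$\log|W_{jk}|=|\xi|\Re(I_j^0+I_k^0)+o(|\xi|).$$
By \eqref{sum}, this is \eqref{Tasym}.

\subsection{Widening the sector}

Suppose that \eqref{Tasym} holds for all $\mu$ and $r$ in the sectors $|\arg\xi+\pi r/m|<\beta$, where $\beta\ge2\pi/m$. Put $\delta=\arg\xi+\pi r/m$, and let $0<\delta<\pi/m+\min(\beta,\pi/2)$. By \eqref{Tsys},
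$$T_{\mu,r}=\frac{1+T_{\mu-1,r-1}T_{\mu+1,r-1}}{T_{\mu,r-2}} .$$
The hypothesis applies to the three functions on the right. The product in the numerator is exponentially large, because $m\ge3$ and $|\delta-\pi/m|<\pi/2$. Thus
$$\frac{\log|T_{\mu,r}|}{2K|\xi|\sin(\pi\mu/m)}
=2\cos\frac\pi m\cos\Big(\delta-\frac\pi m\Big)-\cos\Big(\delta-\frac{2\pi}m\Big)+o(1)=\cos\delta+o(1).$$
Negative $\delta$ is treated in the same way, using $r+1$ and $r+2$. So $\beta$ may be replaced by $\pi/m+\min(\beta,\pi/2)$. After finitely many steps we reach $\beta=\pi/2+\pi/m$. This proves Lemma \ref{L6}.

For PI, the multiplier $s_k$ is a non-zero constant times $W_{k-1,k+1}=T_{1,2k}$, and also a non-zero constant times $W_{k+1,k+4}=T_{2,2k+5}$. Since $s_{k+5}=s_k$ and $4j\equiv-j\pmod5$, the function $x_j=is_{2j}$ is a non-zero constant times $T_{1,-j}$ for even $j$, and times $T_{2,-j}$ for odd $j$. Lemma \ref{L1} follows, with $\alpha=\sqrt3K$. \qed

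\section{Discussion}\label{S4}

Theorem \ref{T1} answers the general case of Clarkson's problem in the negative, in the sense that no formula of class $\cL$ exists. In particular, the limiting formulas of \cite{LLLZ,LL,LJL} are not the asymptotic forms of any exact formula of that class. Two limits of the results should be stated.

First, the $s_k$ are entire functions, so they can of course be represented by infinite series. Theorem \ref{T1} does not exclude such representations. Nor does it cover special functions of three or more variables outside $\cL$, which may arise when all the parameters of a hypergeometric function are allowed to vary.

Second, on a single curve every analytic function is of class $\cL$. There Theorem \ref{T2} excludes algebraic differential equations, and with them all compositions of elementary, elliptic and Painlev\'e functions. It does not exclude expressions containing the gamma function. The same remark applies to Theorem \ref{T4}.

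The second Painlev\'e equation leads to \eqref{sch} with $m=4$, and we expect Lemma \ref{L5} to apply to it as it does to the quartic oscillator. We have not carried this out. For the sixth equation any analogue must allow an exception, since Picard's solutions are explicit in terms of elliptic functions.

\appendix

\section*{Appendix A: Proof of Lemma \ref{L2}}

Suppose that no place of $C$ at infinity has the required property, and consider any such place. Put $E_1=4a^3+2t_0a-b^2$. If $a$ were bounded there, or if $E_1/a^3$ did not tend to $0$, the branch would lie in region (I) with $E_1\to\infty$. So $a\to\infty$ and $b^2\sim4a^3$. The branch then lies in region (II), and therefore $E_1-b/a$ must be bounded:
$$b^2=4a^3+2t_0a-b/a+O(1).$$
As $b^2\sim4a^3$, the pole of $a$ has even order. Write $a=\zeta^{-2}$, where $\zeta$ has a zero of order $e\ge1$ and its sign is chosen so that $b\sim2\zeta^{-3}$. Then $b/a=2\zeta^{-1}+O(\zeta^3)$, and
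$$b=2\zeta^{-3}+\frac{t_0}2\zeta-\frac12\zeta^2+O(\zeta^3),\qquad
b\,da=\big(-4\zeta^{-6}-t_0\zeta^{-2}+\zeta^{-1}+O(1)\big)d\zeta .$$
So $b\,da$ has the positive residue $e$ at each place at infinity. It has no other poles on the compact Riemann surface of $C$. This contradicts the residue theorem. \qed

\section*{Appendix B: Proof of Lemma \ref{L3}}

After rescaling $\xi$, we may assume that $\xi_{l+1}-\xi_l\to1$ and $\arg\xi_l\to0$. Fix a small $\epsilon$ with $0<16\epsilon<c$. For a large integer $R$, put $k=\lfloor\epsilon R\rfloor$. The points $\xi_R,\dots,\xi_{R+k-1}$ lie in the disc $|\xi-R|\le2\epsilon R$ and satisfy $|\xi_l-\xi_{l'}|\ge|l-l'|/2$. On this disc, the Lagrange polynomial that interpolates $G$ at these points is bounded by
$$O(e^{-cR})\sum_{j=0}^{k-1}\frac{(8\epsilon R)^{k-1}}{j!\,(k-1-j)!}=O\big(e^{-(c-16\epsilon)R}\big).$$
Hermite's remainder formula on the circle $|\xi-R|=14\epsilon R$ bounds the interpolation error by $3^{-k}e^{o(R)}$.

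Hence the subharmonic functions $R^{-1}\log|G(Rz)|$ are bounded above by a negative constant on $|z-1|\le2\epsilon$. They are at most $o(1)$ on compact subsets of the sector. By the two-constants theorem, for large $R$ they are bounded above by a negative constant on each compact subset. So $G=O(e^{-c'|\xi|})$ in a closed wide subsector, with $c'>0$. The part of this subsector far from the origin contains a half-plane. A bounded holomorphic function in a half-plane that decays exponentially on the boundary is zero. \qed

\section*{Appendix C: Properties of the class $\cL$}

For a function of one variable $\tau_F(N)\le N+2$, and for an algebraic function $\tau_F$ is constant. Closure under differentiation and under integration of exact differentials is immediate.

Polynomial relations among functions persist after any substitution of the variables, so substitution cannot increase the transcendence degree. The derivatives of $F(G_1,\dots,G_r)$ up to order $N$ are polynomials in those of the $G_j$ and in the functions $(\partial^\nu F)(G)$, $|\nu|\le N$. Likewise, if $G(z)$ solves a non-degenerate system $F(z,G)=0$, its derivatives of orders $1,\dots,N$ are rational in the $(\partial^\nu F)(z,G)$, $|\nu|\le N$. This proves closure under composition and implicit functions.

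Let $F$ depend on two variables. If $F$ is of class $\cL$, its $(N+1)(N+2)/2$ derivatives of order at most $N$ are algebraically dependent for large $N$. Conversely, let $P=0$ be an equation for $F$ of least order $r$ and, among those, of least degree. Then the symbol $\sum_{|\nu|=r}\zeta^\nu\,\partial P/\partial(\partial^\nu F)$ does not vanish identically on $F$. For $N>r$, differentiating $N-r$ times gives $N-r+1$ linear equations for the $N+1$ derivatives of order $N$, over the field generated by those of lower order. They are independent, because multiplication by the symbol is injective. So $\tau_F(N)-\tau_F(N-1)\le r$, and $F$ is of class $\cL$. \qed

\end{document}
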